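# Floer Homology for Arbitrary Vector Fields in the Plane and the Conley Index of Braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg, Munaò and Vandervorst [BMV] prove a Poincaré–Bendixson Theorem for the non-linear Cauchy–Riemann equations of an arbitrary planar vector field. We prove that, if the equilibria are non-degenerate, these equations define a Morse–Smale flow for almost every conformal structure on the cylinder. The equilibria and periodic orbits in a proper braid class generate a chain complex whose homology is the braid Floer homology. We also prove that braid Floer homology is isomorphic to the Conley homology of discretized braids, as conjectured by van den Berg, Ghrist, Vandervorst and Wójcik.

## 1. Introduction

The classical theory of flows in the plane rests on three results. The Poincaré–Bendixson Theorem describes the limit sets, a typical flow is Morse–Smale, and the Morse relations tie equilibria and periodic orbits to topology. All three have analogues for scalar parabolic equations on the circle; see [FM] for the first, [CR, JR] for the second and [GV] for the third. In [BMV] the first is extended to the non-linear Cauchy–Riemann equations. In this paper we extend the other two, and we compute the homology that enters the Morse relations.

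Identify the plane with $\mathbb C$ and let $S^1=\mathbb R/\mathbb Z$. Let $F(t,u)$ be a smooth vector field, 1-periodic in $t$ and bounded together with its derivatives. We study bounded solutions $u:\mathbb R\times S^1\to\mathbb C$ of

$$\tau u_s=i\bigl(u_t-F(t,u)\bigr),\qquad \tau=e^{i\theta},\quad |\theta|<\tfrac\pi2 . \tag{1.1}$$

The angle $\theta$ selects a conformal structure on the cylinder, and $\theta=0$ gives the equations of [BMV]. Translation in $s$ is a flow on the bounded solutions, in the compact-open topology. Its equilibria are the 1-periodic integral curves of $F$, whatever the value of $\theta$. An equilibrium is *non-degenerate* if $1$ is not an eigenvalue of its linearized return map.

Equilibria and $s$-periodic orbits are called *critical elements*. Hyperbolicity, the index $\mu$, and regularity (that is, transversality) of connecting solutions are defined in Section 2.

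**Theorem 1.1.** *For every $F$ there is a set $\Theta$ of angles, of measure zero, with the following property. Let $\theta\notin\Theta$, and let $X$ be a compact invariant set of bounded solutions whose equilibria are non-degenerate. Then the flow on $X$ is Morse–Smale:*

1. *$X$ contains finitely many critical elements, and all are hyperbolic;*
2. *every other solution in $X$ converges to critical elements $\gamma_\pm$ as $s\to\pm\infty$, and is regular;*
3. *for every such solution $\nu(\gamma_-)>\nu(\gamma_+)$, where $\nu(\gamma)=\mu(\gamma)+\frac12\dim\gamma$. In particular there are no cycles.*

The vector field is not perturbed. Exceptional angles do occur: for $\theta=0$ the sink $F=-u$ is a center of (1.1).

A finite collection $y$ of closed integral curves of $F$ forms a closed braid, called a *skeleton*. Adding a braid $x$ of $n$ free strands gives a relative braid class $\beta=[x\operatorname{rel}y]$. For *proper* classes, van den Berg, Ghrist, Vandervorst and Wójcik [BGVW] use Hamiltonian vector fields to define the braid Floer homology $HB_*(\beta)$, with $\mathbb Z_2$ coefficients.

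For general $F$ there is no action functional, and periodic solutions appear. For example, let $F=(2\pi i\rho(|u|)+\varepsilon(|u|))u$ and $\rho(r)=k\in\mathbb Z$. The circle of equilibria present for $\varepsilon=0$ becomes the periodic solution $re^{i(2\pi kt-\varepsilon(r)s)}$ at $\theta=0$. The next theorem shows that Floer theory survives once such solutions are counted.

**Theorem 1.2.** *Let $y$ be a skeleton of $F$ and let $\beta$ be a proper class. Assume that every closed integral curve which occurs as a free component of a braid in $\beta$ with skeleton $y$ is non-degenerate. For almost every $\theta$, the recurrent solutions of (1.1) in the class $\beta$ form finitely many tori $M$; for $n=1$ these are equilibria and periodic orbits. The graded space*

$$\bigoplus_M H_{*-\mu(M)}(M;\mathbb Z_2)$$

*carries a boundary operator whose homology is $HB_*(\beta)$. Its entry from $M$ to $M'$ vanishes unless a chain of connecting solutions leads from $M$ to $M'$. In particular*

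$$\sum_M z^{\mu(M)}(1+z)^{\dim M}=\sum_k \dim HB_k(\beta)\,z^k+(1+z)Q(z),$$

*where $Q$ has non-negative coefficients. If all $M$ are points, the boundary operator may be taken to be the mod 2 count of connecting solutions of index one.*

Ghrist, van den Berg and Vandervorst [GVV] associate a Conley index to discretized positive braids. For a discrete skeleton $v$, let $HC_*(\beta,v)$ be the sum of their Conley homologies over the discrete classes of type $\beta$; see Section 6. It is the homology of an explicit finite cubical pair.

**Theorem 1.3.** *Let $\beta$ be a proper relative braid class, and let $v$ be any discrete braid that represents its skeleton. Then*

$$HB_*(\beta)\cong HC_*(\beta,v).$$

*Consequently, for every proper class $\beta$ with $n$ free strands, $HB_*(\beta)\cong HC_{*+2ng}(\beta\Delta^{2g},v)$ whenever $v$ represents the skeleton of $\beta\Delta^{2g}$. Here $\Delta^2$ is the full twist.*

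Every skeleton has a discrete representative after enough full twists. Theorem 1.3 therefore computes all braid Floer homology groups, and it settles Conjecture 12.1 of [BGVW] (arXiv numbering); see Remark 6.5. To our knowledge only the equality of Euler characteristics was known, by Munaò and Vandervorst [MV]. For computations with the discrete invariant see [SV].

Let $\phi$ be the time-1 map of $F$. A *trapping disc* is a closed topological disc that is mapped into its interior by $\phi^{q}$ or $\phi^{-q}$, for some $1\le q\le n$.

**Corollary 1.4.** *Let $y$ be a skeleton of $F$ and let $\beta$ be proper. Suppose that $\phi$ has no trapping disc. If $HB_*(\beta)\neq0$, then $F$ has closed integral curves that form with $y$ a braid in $\beta$. Under the non-degeneracy hypothesis of Theorem 1.2 there are at least $\dim HB_*(\beta)$ such braids.*

The forcing theorem of [BGVW] requires area preservation, and that of [MV] requires a non-zero Euler characteristic.

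The proofs rest on two observations. The first is that a solution of the linearized equation and a solution of its adjoint determine a closed one-form whose primitives obey the maximum principle. This replaces the Sturm-type spectral theory of [CR, JR], and it shows that varying $\theta$ alone achieves transversality. The use of the angle is modeled on Duff's rotated vector fields [Du]. For automatic transversality, and for winding estimates in the self-adjoint case, cf. [HLS, HWZ, We].

The second is that (1.1), restricted to staircase-shaped loops, is a parabolic recurrence relation for the braid with many full twists added. Related finite-dimensional models are the discrete action of [RS] and Le Calvez's decomposition into twist maps [LC]. Conley indices of Galerkin approximations go back to [CZ]; see also [GIP].

Section 2 collects the properties of (1.1) that we need, and Section 3 introduces the staircase approximation. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6. Two analytic propositions are proved in Section 7.

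## 2. The Cauchy–Riemann equations and braid classes

Homology has coefficients in $\mathbb Z_2$. We put $\langle a,a'\rangle=\operatorname{Re}(\bar aa')$ and $G=-iF$, so that (1.1) reads $\tau u_s=iu_t+G(t,u)$. We allow every $\tau$ with $\operatorname{Re}\tau>0$, since a positive factor only rescales $s$. We also allow $t$ to range over a finite union of circles $\mathbb R/q\mathbb Z$, $q\in\mathbb N$. Uniformly bounded sets of solutions are precompact by elliptic regularity, cf. [BMV].

The difference of two solutions, and the derivative $u_s$, satisfy a linear equation

$$D_Bw:=\tau w_s-iw_t-B(s,t)w=0, \tag{2.1}$$

where $B$ is a bounded field of real-linear maps. In the complex coordinate $\zeta=\tau t+is$, the operator $\tau\partial_s-i\partial_t$ is a multiple of $\partial/\partial\bar\zeta$. The similarity principle therefore gives the following lemma, cf. [BGVW, BMV].

**Lemma 2.1.** *A non-zero solution of (2.1) on a cylinder has isolated zeros. The winding number $W(w(s,\cdot))$ about the origin is non-increasing in $s$, and drops at each $s$ for which $w(s,\cdot)$ has a zero.*

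Thus Axioms (A1)–(A5) of [BMV] hold for every $\tau$, and their abstract theorem applies.

**Theorem 2.2** ([BMV, Theorem 3.1]). *Let $u$ be a bounded solution on a cylinder. Either $\omega(u)$ is one periodic orbit, or $\alpha(v)$ and $\omega(v)$ consist of equilibria for every $v\in\omega(u)$. The same holds for $\alpha(u)$.*

### 2.1. Braid classes

Let $\mathcal C$ be a disjoint union of circles $\mathbb R/q\mathbb Z$ of total length $n$. A closed braid is a continuous map $x:\mathcal C\to\mathbb C$ that is injective on the fibers of $\mathcal C\to S^1$, taken modulo the finite deck group $\Gamma$. This group acts freely on such maps. We work with maps, and divide by $\Gamma$ when we count.

A relative class $\beta$ is an isotopy class of closed braids whose components are divided into free and skeletal ones. Multiplying all strands by $e^{2\pi igt}$ gives $\beta\Delta^{2g}$. The class is *proper* [BGVW] if, realized in a disc, its free components cannot be collapsed onto themselves, each other, the skeleton, or the boundary. We use two consequences.

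* **(P1)** If $x\operatorname{rel}y$ is a uniform limit of braids in $\beta$ and $y$ is a braid, then no strand of $x$ coincides with another strand of $x$ or with a strand of $y$.
* **(P2)** No braid in $\beta$ has a non-empty set of free components lying outside a round disc that contains all other strands.

In (P2), such components could be pushed radially to the boundary.

For a skeleton $y$ of $F$, let $X(\beta)$ be the set of bounded solutions $u:\mathbb R\times\mathcal C\to\mathbb C$ with $u(s,\cdot)\operatorname{rel}y\in\beta$ for all $s$.

**Lemma 2.3.** *Let $\beta$ be proper, and let $u$ be a bounded solution such that every $u(s,\cdot)\operatorname{rel}y$ is a uniform limit of braids in $\beta$. Then $u\in X(\beta)$.*

*Proof.* By (P1) and Lemma 2.1, the values of $s$ at which two strands meet are isolated. At all other values the braid lies in $\beta$, so the winding numbers of pairs of strands have a constant sum. A meeting would lower this sum. ∎

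### 2.2. Indices

Call $B$ *hyperbolic* if $D_B:W^{1,2}\to L^2$ is invertible on the full cylinder. We use the following standard facts on elliptic operators with periodic ends [Ku, NP, Ta].

**(L1)** If $B-B^\pm\to0$ uniformly as $s\to\pm\infty$, with $B^\pm$ hyperbolic, then $D_B$ is Fredholm, and its kernel and cokernel decay exponentially. Its index is $\mu(B^-)-\mu(B^+)$, for an integer-valued function $\mu$.

We normalize $\mu$ to be $1$ on each circle for a small positive constant $B$. For $\tau=1$ and symmetric $B=B(t)$ this is the Conley–Zehnder index [Sa2]. Fourier series give, on $S^1$ and for small $\eta>0$,

$$\mu(2\pi k\pm\eta\tau)=2k\pm1. \tag{2.2}$$

If $w$ solves (2.1), then $e^{\eta s}w$ solves it with $B$ replaced by $B+\eta\tau$.

**(L2)** Let $B$ be $T$-periodic in $s$. Call $\rho$ a *multiplier* if the complexified equation has a non-zero solution with $w(s+T)=\rho\, w(s)$. Suppose that some $\rho\ne0$ is not a multiplier. Then the multipliers are isolated and of finite multiplicity, and $B$ is hyperbolic if and only if none has modulus one. If $B\pm\eta\tau$ are hyperbolic, the solutions of growth $O(e^{\eta|s|})$ are the sums of generalized Floquet solutions with $|\log|\rho||<\eta T$. They form a space of dimension $\mu(B+\eta\tau)-\mu(B-\eta\tau)$. For $s$-independent $B$ the same holds with the eigenvalues of $\tau^{-1}(i\partial_t+B)$ in place of $T^{-1}\log\rho$.

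Let $\gamma$ be a critical element and $B=DG(t,\gamma)$. An equilibrium is *hyperbolic* if $B$ is. A periodic orbit is *hyperbolic* if $1$ is its only multiplier of modulus one and is simple. Simplicity means that the periodic solutions of $D_Bw=0$ are the multiples of $\gamma_s$, and that $D_Bw=\tau\gamma_s$ has no periodic solution.

For hyperbolic $\gamma$ and small $\eta>0$ we define $\mu(\gamma)=\mu(B-\eta\tau)$. By (L2),

$$\mu(B+\eta\tau)=\mu(\gamma)+\dim\gamma. \tag{2.3}$$

Suppose that $u$ converges, with asymptotic phase, to hyperbolic elements $\gamma_\pm$. Its linearization, acting from $e^{\eta|s|}W^{1,2}$ to $e^{\eta|s|}L^2$, is Fredholm of index

$$\operatorname{ind}u=\mu(\gamma_-)+\dim\gamma_--\mu(\gamma_+). \tag{2.4}$$

We call $u$ *regular* if this operator is onto.

### 2.3. Braid Floer homology

Let $F=i\nabla H$ on the unit disc, let $\tau=1$, and let $\beta$ be proper. Call $H$ *regular* if all equilibria in the class $\beta$ are non-degenerate and all connecting solutions in it are regular. We use the following results of [BGVW].

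* Regular Hamiltonians are dense among those with skeleton $y$.
* For regular $H$, the mod 2 count of connections of index one is a boundary operator on the span of the equilibria, graded by $\mu$. Its homology $HB_*(\beta)$ depends only on $\beta$.
* The Shift Theorem: $HB_{*+2n}(\beta\Delta^2)\cong HB_*(\beta)$.

## 3. The staircase approximation

Let $N=4g$, $t_j=j/N$ and $e_j=i^{-j}$. On a circle $\mathbb R/q\mathbb Z$, a real sequence $(z_j)$ of period $qN$ defines a step function

$$u(t)=u_j:=z_je_j+z_{j+1}e_{j+1},\qquad t_j\le t<t_{j+1}. \tag{3.1}$$

These are exactly the step functions whose jump at $t_j$ is orthogonal to $e_j$. Let $V_N$ be the space of such functions on $\mathcal C$. Let $\hat u$ be the polygon obtained by linear interpolation of the values $\hat u(t_j)=u_j$. Its edges are alternately horizontal and vertical.

Let $P_N$ be the $L^2$-orthogonal projection onto $V_N$. In the coordinates $z$,

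$$(P_Nf)_j=\frac N2\int_{t_{j-1}}^{t_{j+1}}\langle f,e_j\rangle\,dt .$$

Put $(A_Nz)_j=\frac N2(z_{j-1}+z_{j+1})$. The *staircase equation* is

$$P_N(\tau u_s)=A_Nu+P_NG(t,u),\qquad u(s)\in V_N. \tag{3.2}$$

Since $P_Ni$ is skew on $V_N$, this defines a $\Gamma$-equivariant flow. For $N=\infty$ we let (3.2) mean (1.1), with $\hat u=u$.

For $\tau=1$ the equation has the form

$$\dot z_j=R_j(z_{j-1},z_j,z_{j+1}),\qquad \partial_1R_j,\ \partial_3R_j\ \ge\ \tfrac12\bigl(N-\|DG\|_\infty\bigr). \tag{3.3}$$

For $k\in\frac1q\mathbb Z$ with $|k|\le g$, the *$k$-th mode* consists of the sequences $z_j=\langle ae^{2\pi ikt_j},e_j\rangle$, $a\in\mathbb C$. It is a plane for $|k|<g$ and a line for $|k|=g$. The modes form an orthogonal decomposition of $V_N$, and a direct computation shows that on the $k$-th mode

$$A_N=-N\sin\frac{2\pi k}N,\qquad P_N\tau=\tau_k:=\operatorname{Re}\tau+i\operatorname{Im}\tau\,\cos\frac{2\pi k}N . \tag{3.4}$$

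For fixed $k$ the corresponding step function tends uniformly to $ae^{2\pi ikt}$.

Fix $b>0$ smaller than $1/q$ for all circles under consideration.

**Proposition 3.1.** *For bounded $f:\mathbb R\to L^2(\mathcal C)$, the equation $P_N(\tau u_s)=(A_N+b)u+P_Nf$ has a unique bounded solution $u=K_N*f$. There is a $\kappa>0$ such that the kernels have finite norm*

$$\int_{\mathbb R}e^{\kappa|s|}\,\|K_N(s)\|_{L^2\to L^\infty}\,ds,$$

*and $K_N\to K_\infty$ in this norm. This holds locally uniformly in $\tau$, and also for the first derivatives in $\tau$. If $N_m\to\infty$ and $\|f^m(s)\|_{L^2}\le C(1+|s|)$, then a subsequence of $K_{N_m}*f^m$ converges locally uniformly to a continuous function.*

*Proof.* See Section 7. ∎

Here and below $N_m=\infty$ is allowed. The bounded solutions of (3.2) are the zeros of

$$\Phi_N(u)=u-K_N*\bigl(G(t,u)-bu\bigr) \tag{3.5}$$

in $L^\infty(\mathbb R\times\mathcal C)$. Moreover $\Phi_N\to\Phi_\infty$ in $C^1$ on bounded sets.

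**Lemma 3.2.** *Let $\beta$ be proper and let $y$ be a skeleton of $F$. Let $F_m\to F$ and $y^m\to y$ uniformly, $\tau_m\to\tau$ and $N_m\to\infty$. Let $u^m$ be bounded solutions of the corresponding equations (3.2), with $\hat u^m(s)\operatorname{rel}y^m\in\beta$ for all $s$. Then the $u^m$ are uniformly bounded, and a subsequence converges locally uniformly to an element of $X(\beta)$. In particular $X(\beta)$ is compact.*

*Proof.* Suppose that $r_m=\sup|u^m|\to\infty$, and translate so that $\|u^m(0)\|_\infty\ge r_m/2$. By (3.5) and Proposition 3.1, a subsequence of $u^m/r_m$ converges to a non-zero bounded solution of $\tau w_s=iw_t$. By Liouville's Theorem $w$ is constant on each component. The components with non-zero constants then violate (P2) for large $m$.

So the sequence is bounded, and a subsequence converges to a solution of (1.1). The limit is continuous, so the polygons converge as well. Lemma 2.3 applies. ∎

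**Proposition 3.3.** *Let $\gamma$ be a hyperbolic critical element of (1.1) on $\mathbb R/q\mathbb Z$.*

1. *For large $N$, equation (3.2) has a hyperbolic critical element $\gamma_N$ of the same dimension, with $\gamma_N\to\gamma$. It has $\mu(\gamma)+2qg$ strictly unstable directions.*
2. *There is an $\varepsilon>0$ such that the following holds for all large $N\le\infty$, where $\gamma_\infty=\gamma$. A solution that stays $\varepsilon$-close to $\gamma$ in $L^\infty$ for all $s\ge0$, or for all $s\le0$, converges exponentially to a solution in $\gamma_N$. If it stays $\varepsilon$-close for all $s\in\mathbb R$, it lies in $\gamma_N$.*

*Proof.* See Section 7. ∎

## 4. The Morse–Smale property

In this section $t\in S^1$. The results hold on $\mathbb R/q\mathbb Z$ by rescaling.

### 4.1. Technical lemmas

The formal adjoint of $D_B$ is $D_B^*\psi=-\bar\tau\psi_s-i\psi_t-B^T\psi$.

**Lemma 4.1.** *Let $D_Bw=0$ and $D_B^*\psi=0$, with $w,\psi\not\equiv0$. Put $h=\bar\psi w$ and $I(\psi,w)=\iint h\,ds\,dt$.*

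1. *The form $\alpha=\operatorname{Re}(\tau h)\,dt+\operatorname{Re}(ih)\,ds$ is closed, and its local primitives have no local extrema.*
2. *On a torus, $I(\psi,w)\ne0$.*
3. *On the cylinder, if $h$ decays exponentially, then $\alpha$ is exact and $\tau I(\psi,w)\in i\mathbb R\setminus\{0\}$.*

*Proof.* The two equations give

$$\tau h_s-ih_t=\bar\psi\,Bw-\overline{B^T\psi}\,w. \tag{4.1}$$

The right side has real part zero, which says that $d\alpha=0$. Its modulus is at most $C|h|$. Since $\alpha=\operatorname{Re}(h\,d\zeta)$, a primitive $f$ has $h=2\partial f/\partial\zeta$. Hence $|\Delta f|\le C|\nabla f|$ in the coordinate $\zeta$.

By the strong maximum principle [GT, Theorem 9.6], $f$ is constant near any local extremum. This is impossible, because $w$ and $\bar\psi$ have isolated zeros by Lemma 2.1. This proves (1).

On a torus the periods of $\alpha$ are positive multiples of $\operatorname{Re}(\tau I)$ and $\operatorname{Re}(iI)$. If $I=0$, then $\alpha$ has a global primitive, which has a maximum. This proves (2).

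On the cylinder the period over $S^1$ does not depend on $s$ and tends to zero. So $\alpha=df$ and $\operatorname{Re}(\tau I)=0$. The function $f$ has limits at both ends, and by (1) these are its maximum and its minimum. Hence $\operatorname{Re}(iI)=f(+\infty)-f(-\infty)\neq0$. ∎

**Lemma 4.2.** *Let $w$ be a smooth solution of (2.1), and suppose that $w(s_0,\cdot)$ has no zeros and has winding number $k$.*

1. *If $w$ decays exponentially and $B-B^+\to0$ as $s\to+\infty$, with $B^+$ hyperbolic, then $2k\ge\mu(B^+)$.*
2. *If the same holds as $s\to-\infty$, with limit $B^-$, then $2k\le\mu(B^-)$.*

*Proof.* (1) Replace $w$ on $s<s_0$ by a nowhere vanishing extension that equals $e^{\eta s+2\pi ikt}$ for $s\le s_0-1$. On $s<s_0$, redefine $B$ as multiplication by $(\tau w_s-iw_t)/w$. Then $D_Bw=0$ on the whole cylinder, and $B=2\pi k+\eta\tau$ near $-\infty$. By (L1) and (2.2), the index of $D_B$ is $2k+1-\mu(B^+)$.

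Suppose that $\psi\ne0$ lies in the cokernel, and let $f$ be the primitive from Lemma 4.1(3). Near $-\infty$ the map $B$ is complex linear, so the right side of (4.1) vanishes. There $f$ is harmonic and bounded, so it extends harmonically across the puncture $-\infty$. But $f(-\infty)$ is an extremum of $f$, a contradiction.

So $D_B$ is onto. Its kernel contains $w$, so its index is at least one.

(2) The proof is the same, with the extension $e^{-\eta s+2\pi ikt}$ on the right. The index is now $\mu(B^-)-(2k-1)$. ∎

**Lemma 4.3.** *Let $u$ connect hyperbolic critical elements $\gamma_-$ and $\gamma_+$. Then*

$$\mu(\gamma_-)\ge\mu(\gamma_+)+\dim\gamma_+ .$$

*If one of the two is a periodic orbit, then $u$ is regular and $\nu(\gamma_-)>\nu(\gamma_+)$.*

*Proof.* By Proposition 3.3 we can parametrize $\gamma_\pm$ so that $w_\pm=u-\gamma_\pm$ decays exponentially as $s\to\pm\infty$. Apply Lemma 4.2 to $e^{\pm\eta s}w_\pm$, and use (2.3). Whenever the winding numbers are defined,

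$$2W(w_+(s))\ge\mu(\gamma_+)+\dim\gamma_+,\qquad 2W(w_-(s))\le\mu(\gamma_-). \tag{4.2}$$

If $\gamma_-=\gamma_+$ as parametrized solutions, then $w_-=w_+$ and the inequality follows.

Otherwise, the orbit closure of the pair $(\gamma_-,\gamma_+)$ is a minimal set, consisting of pairs of distinct solutions. The winding number of the difference of such a pair is monotone and recurrent. By Lemma 2.1 the difference therefore has no zeros. Hence $\gamma_--\gamma_+$ is bounded away from zero and has a constant winding number $l$. Now $W(w_+(s))=l$ for $s\ll0$, and $W(w_-(s))=l$ for $s\gg0$. The inequality follows from (4.2).

If one end is periodic, the inequality gives $\nu(\gamma_-)>\nu(\gamma_+)$, and $\operatorname{ind}u\ge1$ by (2.4). Conjugate the linearization by the weight, so that (L1) applies. If the cokernel contained some $\psi\neq0$, then $w\mapsto I(\psi,w)$ would embed the kernel in a real line, by Lemma 4.1(3). The index would then be at most zero. ∎

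### 4.2. Proof of Theorem 1.1

**Proposition 4.4.** *For almost every $\theta$, all periodic orbits are hyperbolic, all non-degenerate equilibria are hyperbolic, and all connections between such equilibria are regular.*

*Proof. Step 1: periodic orbits.* After rescaling $s$, a solution of period $T$ is a solution on the torus $S^1\times S^1$ with $\tau=e^{i\theta}/T$. Consider the map

$$(\tau,u)\mapsto\tau u_s-iu_t-G(t,u)$$

from $\{\operatorname{Re}\tau>0\}\times W^{2,2}$ to $W^{1,2}$. At a zero with $u_s\not\equiv0$ its derivative is $(\sigma,w)\mapsto\sigma u_s+D_Bw$, where $D_B$ has index zero. An element $\psi$ orthogonal to the image satisfies $D_B^*\psi=0$ and $I(\psi,u_s)=0$. So $\psi=0$ by Lemma 4.1(2).

These zeros therefore form a smooth second countable surface. By Sard's Theorem, almost every $\theta$ is a regular value of $\arg\tau$ on this surface. For such $\theta$ the map $(r,w)\mapsto r\tau u_s+D_Bw$, $r\in\mathbb R$, is onto and has index one. Its kernel is thus spanned by $(0,u_s)$, so the multiplier $1$ is simple.

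Let $w$ be a complexified solution with multiplier $\rho\ne1$, $|\rho|=1$. Since $D_B$ has index zero and a kernel on the torus, there is a periodic solution $\psi\neq0$ of the adjoint equation. Extend the form $\alpha$ of Lemma 4.1 linearly to complexified $w$. Translation by the period multiplies $\alpha$ by $\rho$. So its period over $S^1$ vanishes, and it has a primitive with $f(s+1,t)=\rho f(s,t)$.

Then $|f|$ attains its maximum. After multiplying $w$ by a scalar, $f$ is real and non-negative at that point. By Lemma 4.1(1), applied to the real part of $w$, the function $\operatorname{Re}f$ is constant and equal to $\max|f|$. Hence $f$ is constant and $w=0$. So the orbit is hyperbolic.

*Step 2: equilibria.* Let $x$ be a non-degenerate equilibrium that is not hyperbolic at the angle $\theta$. Then $\tau^{-1}(i\partial_t+DG(t,x))$ has a non-zero imaginary eigenvalue. So equation (1.1) for the linear vector field $DF(t,x(t))$ has a non-constant periodic solution $w$. This solution is not hyperbolic, since $w$ and $w_s$ are independent periodic solutions of its linearization.

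Step 1 does not use that $F$ is bounded, so it applies to this linear field. Hence such angles form a null set. Non-degenerate equilibria are isolated, so there are only countably many of them.

*Step 3: connections.* Fix non-degenerate equilibria $x_\pm$, and let $\theta$ range over the open set where both are hyperbolic. Let $u_0$ be a smooth map equal to $x_\pm$ near $\pm\infty$. Consider

$$(\theta,u)\mapsto e^{i\theta}u_s-iu_t-G(t,u),\qquad u\in u_0+W^{2,2}.$$

Every connection from $x_-$ to $x_+$ is a zero of this map, by Proposition 3.3. Let $u$ be a zero with $u_s\not\equiv0$, and let $\psi\ne0$ lie in the cokernel of $D_B$. Pairing $\psi$ with the $\theta$-derivative gives

$$\iint\langle\psi,i\tau u_s\rangle=\operatorname{Re}\bigl(i\tau I(\psi,u_s)\bigr)\neq0,$$

by Lemma 4.1(3). So these zeros form a second countable manifold, whose components are finite dimensional. At a regular value of $\theta$ on this manifold, all connections from $x_-$ to $x_+$ are regular. Apply Sard's Theorem and take the union over all pairs. ∎

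*Proof of Theorem 1.1.* Let $\theta$ be as in Proposition 4.4. All critical elements in $X$ are hyperbolic, and there are finitely many equilibria. A regular connection between equilibria has $u_s$ in its kernel, so it lowers $\mu$. Together with Lemma 4.3, this shows that every connection between critical elements is regular and lowers $\nu$.

We claim that $\nu$ is bounded on the critical elements in $X$. Let $\gamma$ be periodic. By Lemma 2.1, $w=\gamma_s$ has no zeros; let $k$ be its winding number. Lemma 4.2, applied to $e^{\mp\eta s}w$, gives $\mu(\gamma)\le2k\le\mu(\gamma)+1$. Divide (2.1) by $\tau w$, average over the torus, and take real parts. This gives $2\pi|k|\cos\theta\le\|DG\|_\infty$, which proves the claim.

Let $Y\subset X$ be either an $\omega$-limit set or a Hausdorff limit of periodic orbits. Suppose that the $\omega$-limit set of every solution in $Y$ is a single critical element. We show that $Y$ is then a single critical element.

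Choose $\gamma\subset Y$ with $\nu(\gamma)$ minimal, and suppose that $Y\neq\gamma$. Let $\varepsilon$ be as in Proposition 3.3, and so small that $Y$ is not contained in the $\varepsilon$-neighborhood of $\gamma$. Follow the orbits that approximate $Y$, starting ever closer to $\gamma$, until they first reach distance $\varepsilon$. The time needed tends to infinity. In the limit we obtain a solution in $Y\setminus\gamma$ that stays $\varepsilon$-close to $\gamma$ for $s\le0$. It connects $\gamma$ to a critical element in $Y$ with smaller $\nu$, a contradiction.

Apply this to $Y=\omega(u)$. The hypothesis holds by Theorem 2.2, because limit sets are connected and there are finitely many equilibria. So $\omega(u)$ is a single critical element. The same argument with time reversed applies to $\alpha(u)$.

Finally, suppose that there are infinitely many periodic orbits. A sequence of distinct ones has a Hausdorff limit $Y$, which must be a single critical element. This contradicts Proposition 3.3(2). ∎

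## 5. The Floer complex

Fix a proper class $\beta$ and a skeleton $y$. We write $CH_*$ for the homology of the Conley index [Co].

Let $(F_\lambda,\tau_\lambda)$, $0\le\lambda\le1$, be a linear path along which $y$ remains a skeleton. By Lemma 3.2, the loops $u(0,\cdot)$, with $u$ in one of the sets $X_\lambda(\beta)$, form a compact set $Z$. Choose $\varepsilon_0>0$ so small that all loops within $3\varepsilon_0$ of $Z$ form with $y$ a braid in $\beta$. Put

$$U_N=\{u\in V_N:\operatorname{dist}_{L^\infty}(u,Z)\le\varepsilon_0\}.$$

The group $\Gamma$ acts freely on $U_N$. Let $S_N^\lambda$ be the maximal invariant set of (3.2) in $U_N$.

**Lemma 5.1.** *For large $N$, the set $U_N$ is an isolating neighborhood for all $\lambda$. Hence $CH_*(S_N^\lambda/\Gamma)$ does not depend on $\lambda$.*

*Proof.* Take orbits in $S^{\lambda_m}_{N_m}$ with $N_m\to\infty$. By Proposition 3.1, a subsequence converges to a solution that stays within $\varepsilon_0$ of $Z$. This solution lies in some $X_\lambda(\beta)$, so it stays in $Z$. Thus for large $N$ all $S_N^\lambda$ lie within $\varepsilon_0/2$ of $Z$. The last assertion is Conley's continuation theorem. ∎

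We now fix $\lambda$ and drop it from the notation. Call $X(\beta)$ *Morse–Smale* if its restriction to each circle of $\mathcal C$ satisfies (1)–(3) of Theorem 1.1. A *critical set* is then a product $M=\prod_a\gamma_a$ of critical elements, one for each circle, that meets $X(\beta)$. Put $\mu(M)=\sum\mu(\gamma_a)$ and $\nu(M)=\sum\nu(\gamma_a)$.

The flow on the torus $M$ is by translations, so nearby points of $M$ stay close for all time. Hence $M\cap X(\beta)$ is open in $M$. It is also closed, so $M\subset X(\beta)$.

In particular $M$ contains no collapsed braid. So no two factors of $M$ are related by a deck transformation, and the stabilizer of $M$ in $\Gamma$ acts on $M$ freely by translations. The image $\bar M$ of $M$ in $X(\beta)/\Gamma$ is therefore a torus of the same dimension.

Every solution outside the critical sets runs from one critical set to another and lowers $\nu$. Write $M>M'$ if a chain of such solutions leads from $M$ to $M'$.

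**Proposition 5.2.** *Let $X(\beta)$ be Morse–Smale and let $N=4g$ be large.*

1. *The products $M_N=\prod_a(\gamma_a)_N$ form a Morse decomposition of $S_N$, for which $>$ is an admissible order. The Conley homology of the image of $M_N$ in $S_N/\Gamma$ is $H_{*-\mu(M)-2ng}(\bar M)$.*
2. *Suppose that all critical sets are points. If $\mu(x)-\mu(x')=1$, then the connections from $x$ to $x'$ are finite in number. They correspond bijectively and equivariantly to the connections from $x_N$ to $x'_N$, and the latter are transverse.*

*Proof.* (1) Choose disjoint closed neighborhoods $\mathcal N(M)$ that are products of the neighborhoods in Proposition 3.3. Let $N_m\to\infty$, and let $u^m$ be orbits in $S_{N_m}$ that do not lie in any $M_{N_m}$. At some time $u^m$ is outside the interiors of all $\mathcal N(M)$. Translating this time to zero and passing to a subsequence, we obtain a connection in $X(\beta)$, say from $M$ to $M'$.

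Thus $u^m$ enters $\mathcal N(M')$ and stays there for a time that tends to infinity. If it never leaves, it converges to $M'_{N_m}$. Otherwise, translating the next exit time to zero gives in the limit a connection that starts at $M'$. Since $\nu$ decreases, this process ends. The same applies in backward time.

So for large $N$, every orbit of $S_N$ outside the $M_N$ runs from some $M_N$ to some $M'_N$ with $M>M'$. By Proposition 3.3, $M_N$ is a normally hyperbolic torus whose unstable bundle has rank $\mu(M)+2ng$. The formula for its Conley homology is the Thom isomorphism.

(2) Each connection lowers $\mu$. So for $\mu(x)-\mu(x')=1$ the chain constructed in (1) has a single link $u$. After translation $u^m$ stays in $\mathcal N(x)$ for $s\le-s_0$ and in $\mathcal N(x')$ for $s\ge s_0$. Any limit of translates that escape to infinity is therefore $x$ or $x'$. Hence $u^m\to u$ uniformly on $\mathbb R\times\mathcal C$. This argument also applies with $N_m=\infty$.

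Let $B=DG(t,u)$. By regularity $D_B$ is onto, with kernel $\mathbb Ru_s$. We claim that the same is true of $D\Phi_\infty(u)$ on $L^\infty$. The statement about the kernel holds because bounded solutions of $D_Bw=0$ decay exponentially.

For surjectivity it suffices to find a bounded solution of $D_Bw=f$ for each bounded $f$. Write $f=\sum_{l\in\mathbb Z}f_l$, with $f_l$ supported in $l\le s\le l+1$. The operators $e^{\eta|s-l|}D_Be^{-\eta|s-l|}$ differ from $D_B$ by $O(\eta)$, so they have uniformly bounded right inverses. This gives $w_l$ with $D_Bw_l=f_l$ and $\|e^{\eta|s-l|}w_l\|_{W^{1,2}}\le C$. The sum $w=\sum w_l$ is bounded in $L^2(\mathcal C)$, uniformly in $s$. Hence $w=K_\infty*((B-b)w+f)$ is bounded, which proves the claim.

Impose the phase condition $\iint\langle u_s,u'-u\rangle=0$. By the implicit function theorem, for large $N$ the map $\Phi_N$ has exactly one zero $u'=u_N$ that satisfies this condition and lies in a fixed small ball about $u$. Moreover $\ker D\Phi_N(u_N)$ is one-dimensional. By Proposition 3.3, $u_N$ connects $x_N$ to $x_N'$. The statement about the kernel says that this connection is transverse.

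A solution uniformly close to $u$ has a small translate that satisfies the phase condition. Together with the first paragraph, this gives finiteness and the bijection. ∎

We use two results of finite-dimensional Conley theory.

* **(C1)** [Fr] A Morse decomposition of an isolated invariant set $S$, with an admissible order, has a connection matrix. This is a boundary operator on the sum of the Conley homologies of the Morse sets, strictly triangular for the order, with homology $CH_*(S)$.
* **(C2)** [Fl, Mc, Sa1] Suppose that the Morse sets are hyperbolic equilibria, that all connections lower the index, and that connections between adjacent indices are transverse. Then the mod 2 count of the latter is such a boundary operator.

**Lemma 5.3.** *There is a compactly supported Hamiltonian $H$ for which $y$ is a non-degenerate skeleton and, with $F=i\nabla H$ and $\tau=1$,*

$$CH_{*+2ng}(S_N/\Gamma)\cong HB_*(\beta)\qquad\text{for all large }N=4g. \tag{5.1}$$

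*Proof.* After scaling, $y$ lies in $\{|u|<\frac12\}$. Choose $H_0$ with compact support in this disc and with $y$ as a non-degenerate skeleton. Such a function is obtained by prescribing its 2-jet along $y$.

Let $r$ be the maximum of $|u|$ over $X(\beta)$ for $H_0$, and suppose that $r\ge\frac12$. A component that attains the modulus $r$ is holomorphic near that point, and hence constant by the maximum principle. This violates (P2). So $r<\frac12$.

Take a regular Hamiltonian on the unit disc close to $H_0$, and cut it off outside $\{|u|\le\frac34\}$. By Lemma 3.2, the solutions in the class $\beta$ stay in $\{|u|<\frac34\}$ both before and after the cut-off, so they are unchanged. For the resulting $H$, the set $X(\beta)$ is Morse–Smale without periodic orbits, and its Floer complex computes $HB_*(\beta)$. Now (5.1) follows from Proposition 5.2 and (C2). ∎

*Proof of Theorem 1.2.* Join $(F,\tau)$ linearly to $(i\nabla H,1)$. By Lemma 5.1, the isomorphism (5.1) holds for every $F$ with skeleton $y$ and every $\tau$.

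By Theorem 1.1, applied on each circle of $\mathcal C$, the set $X(\beta)$ is Morse–Smale for almost every $\theta$. The tori in the statement are the $\bar M$. Proposition 5.2 and (C1) give the boundary operator, and hence the Morse relations. If all $\bar M$ are points, use (C2) instead. ∎

*Proof of Corollary 1.4.* Suppose that $\gamma$ is a periodic solution on $\mathbb R/q\mathbb Z$, of minimal period $T$. By Lemma 2.1 and periodicity, $\gamma_s$ and the differences $\gamma(\cdot+\sigma,\cdot)-\gamma$, $0<\sigma<T$, have no zeros. So each $\gamma(\cdot,t)$ is an embedded closed curve.

Since $F-\gamma_t=i\tau\gamma_s$ and $\operatorname{Re}\tau>0$, the vector field $\partial_t+F$ is transverse to the torus swept out by these curves. Hence $\gamma(\cdot,0)$ bounds a trapping disc. So under our hypothesis there are no periodic solutions, and the count follows from Theorem 1.2.

Without non-degeneracy, (5.1) shows that $S_N\neq\varnothing$ for all large $N$. Hence $X(\beta)\ne\varnothing$. A minimal subset of $X(\beta)$ restricts to a minimal set on each circle, and by Theorem 2.2 each of these is an equilibrium. ∎

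## 6. The discrete braid invariant

A *discrete braid* of period $d$ is a real function $z$ on the points of $\mathcal C$ that lie over $\frac1d\mathbb Z$, subject to one condition: if the difference of two strands vanishes at a site, then it has strictly opposite signs at the two neighboring sites. Its *type* is the class of the piecewise linear diagram with all crossings positive [GVV].

We lift each strand to a path $\Lambda z$ in $\mathbb C$. Between sites $j$ and $j+1$, first rotate $z_j-iz_{j+1}$ counterclockwise through a right angle, arriving at $z_{j+1}+iz_j$. Then move along the vertical segment to $z_{j+1}-iz_{j+2}$.

The map $\Lambda$ is linear, and $\Lambda z$ passes through $0$ exactly when $z_j=0$ and $z_{j-1}z_{j+1}\ge0$ for some $j$. So $z$ is a discrete braid if and only if $\Lambda z$ is a braid.

On the arcs the real part of $\Lambda z$ is $z_j\cos\varphi+z_{j+1}\sin\varphi$. This is the piecewise linear diagram, up to a reparametrization and a common positive factor. For generic $z$ all crossings occur during counterclockwise rotation, so they are positive. Hence the class of $\Lambda z$ is the type of $z$.

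If $d=4g$, then $i^ju_j=z_j-iz_{j+1}$ by (3.1). So $\Lambda z$ is the polygon $\hat u$ viewed in a frame that makes $g$ full turns:

$$z\text{ is a discrete braid of type }\beta\Delta^{2g}\iff \hat u\text{ is a braid of class }\beta. \tag{6.1}$$

This applies to free and skeletal strands together.

### 6.1. Technical lemmas

Let $v$ be a discrete skeleton. A *parabolic flow for $v$* is a smooth system $\dot z_j=R_j(z_{j-1},z_j,z_{j+1})$ with $R_{j+d}=R_j$ and $\partial_1R_j,\partial_3R_j>0$, for which $v$ is stationary. We also require that $R-L$ and its first derivatives be bounded, for some linear system $L$ with the same periodicity and monotonicity. These flows form a convex set.

The analogue of Lemma 2.1 is [GVV, Proposition 11]. For two distinct strands evolving under such a system, the times of tangency are isolated, and at each of them the number of crossings drops.

There is always a parabolic flow for $v$ of the form

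$$R_j=z_{j-1}-2z_j+z_{j+1}+f_j(z_{j-1},z_j),\qquad f_j\text{ compactly supported}. \tag{6.2}$$

Indeed, among the strands that share a value $v_j$, the value $v_{j+1}$ is a strictly decreasing function of $v_{j-1}$. So the required values of $f_j$ can be interpolated with $\partial_1f_j>-1$. For $v'$ near $v$, adding small bump functions gives a nearby parabolic flow for $v'$.

Let $\beta$ be proper. Let $\mathcal D(\beta,v)$ be the open set of all $z$ such that $z\operatorname{rel}v$ is a discrete braid of type $\beta$. Let $S(R)$ be the union of the bounded complete orbits in $\mathcal D(\beta,v)$.

**Lemma 6.1.** *The set $S(R)$ is a compact isolated invariant set. The group*

$$HC_*(\beta,v):=CH_*(S(R)/\Gamma)$$

*does not depend on $R$, and is constant along paths of discrete skeletons $v$.*

*Proof.* Let $(R^m,v^m)\to(R,v)$, in the sense that $v^m\to v$, $L^m\to L$, $R^m\to R$ locally uniformly, and $R^m-L^m$ is uniformly bounded. Let $z^m$ be bounded orbits in $\mathcal D(\beta,v^m)$.

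Suppose that $r_m=\sup|z^m|\to\infty$. After translation, a subsequence of $z^m/r_m$ converges to a non-zero bounded orbit $w$ of $L$. At some time, every non-zero component of $w$ is transverse to the zero solution. At that time the corresponding components of $\Lambda z^m$ stay at distance at least $cr_m$ from the origin, for some $c>0$. All other strands are $o(r_m)$. This contradicts (P2).

So a subsequence of $z^m$ converges to a bounded orbit of $R$. The proof of Lemma 2.3, with the crossing number in place of the winding numbers, shows that this orbit lies in $\mathcal D(\beta,v)$.

Thus $S(R)$ is compact. Any compact neighborhood of it in $\mathcal D(\beta,v)$ isolates $S(R')$ for all $(R',v')$ near $(R,v)$. The lemma follows by continuation. ∎

This group is the invariant of [GVV]. To see this, use the flow (6.2) and choose $r$ so large that the constants $\pm r$ are stationary and $S(R)\subset(-r,r)^{nd}$. Adding these two constants to $v$ gives the augmented skeleton $v^*$.

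The components of $\mathcal D(\beta,v)\cap(-r,r)^{nd}$, modulo $\Gamma$, are the bounded discrete classes of type $\beta$ relative to $v^*$. By the argument of Lemma 2.3, the maximal invariant sets in their closures partition $S(R)/\Gamma$. So $HC_*(\beta,v)$ is the sum of the Conley homologies of these classes. In [GVV, Section 4] each of these is expressed as the homology of a finite cubical pair.

We define two linear operations that insert new sites between the sites $0$ and $1$ modulo $d$:

$$\mathbb E:\ (z_0,\ \tfrac12(z_0+z_1),\ z_1),\qquad \mathbb T:\ (z_0,\ z_1,\,-z_0,\,-z_1,\ z_0,\ z_1).$$

They may equally be applied at any other site. The operation $\mathbb E$ does not change the diagram. The path $\Lambda\mathbb Tz$ is $\Lambda z$ with one rigid full rotation inserted. So $z$ is a discrete braid if and only if $\mathbb Ez$ is, and if and only if $\mathbb Tz$ is. The operation $\mathbb T$ multiplies the type by $\Delta^2$. On polygons, it repeats a vertex four more times.

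**Lemma 6.2.** $HC_*(\beta,\mathbb Ev)\cong HC_*(\beta,v)\cong HC_{*+2n}(\beta\Delta^2,\mathbb Tv)$.

*Proof (cf. the stabilization theorem of [GVV] and the shift theorem of [CV]).* Let $R$ be a parabolic flow for $v$. Call the inserted variables $a_1,\dots,a_p$, and put $a_0=z_0$ and $a_{p+1}=z_1$. Let them evolve by

$$\varepsilon\dot a_l=a_{l-1}-ca_l+a_{l+1},$$

where $(p,c)=(1,2)$ for $\mathbb E$ and $(p,c)=(4,0)$ for $\mathbb T$. The inserted values given by $\mathbb E$ or $\mathbb T$ are the unique stationary solution of these equations.

In the case of $\mathbb E$, replace $z_1$ by $2a_1-z_0$ in $R_0$, and $z_0$ by $2a_1-z_1$ in $R_1$. In the case of $\mathbb T$, replace them by $a_1$ and $a_4$ respectively. This gives a parabolic flow $R^\varepsilon$ for the new skeleton.

Let $\xi$ be the deviation of $a$ from its inserted value. Then

$$\dot z=R(z)+O(|\xi|),\qquad \dot\xi=\varepsilon^{-1}\mathsf Q\xi+O(1+|z|+|\xi|), \tag{6.3}$$

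uniformly in $\varepsilon$. The matrix $\mathsf Q$ is symmetric and invertible. For $\mathbb E$ it is $-2I$. For $\mathbb T$ it consists of $n$ copies of the adjacency matrix of a path with four vertices, so it has $2n$ positive eigenvalues. For small $\varepsilon$, every bounded orbit therefore satisfies

$$\sup|\xi|\le C\varepsilon\,(1+\sup|z|).$$

With this estimate, the proof of Lemma 6.1 applies to sequences of orbits in $S(R^\varepsilon)$ with $\varepsilon\to0$. They are uniformly bounded, and their limits lie in $S(R)\times\{0\}$.

Let $U\subset\mathcal D(\beta,v)$ be a $\Gamma$-invariant isolating neighborhood of $S(R)$. For small $\delta$, the set $U\times\{|\xi|\le\delta\}$ consists of discrete braids of the new type. For small $\varepsilon$ it therefore isolates $S(R^\varepsilon)$.

The estimate for $\xi$ remains valid when the two error terms in (6.3) are multiplied by $\lambda\in[0,1]$. So this set is isolating throughout that homotopy, which ends at the product of $R$ with $\dot\xi=\varepsilon^{-1}\mathsf Q\xi$. The lemma follows from the Thom isomorphism. ∎

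Now let $H$ be as in Lemma 5.3, and let $\tau=1$. By Proposition 3.3, the skeleton $y$ continues to a stationary solution $y_N\to y$ of (3.2). For large $N$, (6.1) shows that $y_N$ is a discrete braid. By (3.3), the staircase equation is a parabolic flow for $y_N$.

**Lemma 6.3.** *For all large $N=4g$ we have $HB_*(\beta)\cong HC_{*+2ng}(\beta\Delta^{2g},y_N)$.*

*Proof.* By (6.1), the set $S(R)$ for the type $\beta\Delta^{2g}$ consists of the bounded orbits with $\hat u(s)\operatorname{rel}\hat y_N\in\beta$ for all $s$. By Lemma 3.2 these orbits lie in $U_N$ for large $N$, so $S(R)\subset S_N$.

Conversely, the elements of $S_N$ approach the compact set $Z$ uniformly as $N\to\infty$, and hence so do their polygons. Thus $S_N\subset S(R)$. Now apply (5.1). ∎

### 6.2. Proof of Theorem 1.3

By Lemma 6.2 we may apply $\mathbb E$ and assume that the period of $v$ is $d=4g_0$. Let $\hat v$ be its polygon. By (6.1), $\hat v$ represents the skeleton of $\beta'=\beta\Delta^{-2g_0}$.

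Choose a ball about $\hat v$, in the uniform norm, that consists of braids. Choose a smooth braid $y$ in its interior. We shall apply Lemma 6.3 to $\beta'$ and $y$.

Let $m\in\mathbb N$ and $N=4g=(4m+1)d$. Divide the $j$-th edge of $\hat v$ into $4m+1$ steps, indexed by

$$(4m+1)(j-1)<J\le(4m+1)j .$$

The $2m+1$ steps with $J\equiv j \pmod 2$ are allowed to be parallel to this edge. Distribute the edge over these steps with non-negative weights of sum one, using the same weights for all strands. Give the other steps length zero.

Every choice of weights defines an element of $V_N$ whose polygon is a reparametrization of $\hat v$. By (6.1) this is a connected family of discrete skeletons.

If all weight is placed on the first step, we obtain the result of applying $\mathbb T$ to $v$ exactly $md=g-g_0$ times. Call it $v'$. If the weights are equal, the polygon is within $O(1/m)$ of $\hat v$. For large $m$, both this polygon and $\hat y_N$ lie in the chosen ball, and so does the segment between them.

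Hence $v'$ is joined to $y_N$ by a path of discrete skeletons. Lemmas 6.2, 6.1 and 6.3 now give

$$HC_{*+2ng_0}(\beta,v)\cong HC_{*+2ng}(\beta'\Delta^{2g},v')\cong HC_{*+2ng}(\beta'\Delta^{2g},y_N)\cong HB_*(\beta').$$

By the Shift Theorem, the last group is $HB_{*+2ng_0}(\beta)$. This proves the first assertion. The second follows by applying the first to $\beta\Delta^{2g}$ and using the Shift Theorem again. ∎

The topological invariant of [GVV] sums only over discrete classes that are isotopic through positive diagrams. Equivalently, their positive words are related by braid relations and cyclic permutations [CV]. The next lemma shows that this makes no difference once enough twists have been added.

**Lemma 6.4.** *If $\beta$ has a positive representative with prefix $\Delta$, then all positive representatives of $\beta$ are related by braid relations and cyclic permutations.*

*Proof.* We use two results of El-Rifai and Morton [EM].

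First, if a braid has a conjugate divisible by a higher power of $\Delta$, then repeated cycling raises the power of $\Delta$ that divides it. For a positive word, cycling is a cyclic permutation. So we may assume that both representatives have prefix $\Delta$.

After multiplying by a central element, the braid that conjugates one to the other, respecting the colors, is positive. By the second result, this conjugation factors into conjugations by prefixes of $\Delta$, and all intermediate braids have prefix $\Delta$. Each of these steps is a cyclic permutation. ∎

**Remark 6.5.** Lemma 6.4 applies to $\beta\Delta^{2g}$ for all large $g$. Then $HC_*(\beta\Delta^{2g},v)$ is the homology of the topological invariant of [GVV] for the augmented skeleton, and Theorem 1.3 is the isomorphism conjectured in [BGVW]. For small $g$ one type may contain several classes of positive diagrams. Theorem 1.3 shows that all of them have to be counted.

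## 7. Proofs of Propositions 3.1 and 3.3

*Proof of Proposition 3.1.* By (3.4), the equation in the $k$-th mode is

$$\dot a=\lambda_ka+\tau_k^{-1}f_k,\qquad \lambda_k=\tau_k^{-1}\Bigl(b-N\sin\frac{2\pi k}N\Bigr).$$

For $N=\infty$ we read $\tau_k=\tau$ and $N\sin(2\pi k/N)=2\pi k$. We have $4|k|\le|N\sin(2\pi k/N)|\le2\pi|k|$ and $b<1/q$. Hence there are constants $\kappa,C>0$, independent of $N$ and locally uniform in $\tau$, with

$$2\kappa(1+|k|)\le|\operatorname{Re}\lambda_k|\le|\lambda_k|\le C(1+|k|).$$

So $K_N(s)$ is diagonal in the modes. Its entries are $\pm\tau_k^{-1}e^{\lambda_ks}$ on the half-line where this function decays, and zero on the other half-line.

The modes are orthogonal, and their $L^2$-unit vectors are uniformly bounded in $L^\infty$. By the Cauchy–Schwarz inequality, the part of $K_N(s)$ with $|k|\ge l$ has norm from $L^2$ to $L^\infty$ at most

$$C\Bigl(\sum_{|k|\ge l}e^{-4\kappa(1+|k|)|s|}\Bigr)^{1/2}\le C\bigl(1+|s|^{-1/2}\bigr)e^{-2\kappa|s|}.$$

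For fixed $s\ne0$ the left side tends to zero as $l\to\infty$. Each individual mode converges as $N\to\infty$. Dominated convergence now gives $K_N\to K_\infty$. A derivative in $\tau$ multiplies an entry by $O(1+(1+|k|)|s|)$, which is absorbed by decreasing $\kappa$.

The same estimate shows that $K_\infty$ is a limit, in the weighted norm, of kernels with finitely many modes. Convolution with such a kernel turns the $f^m$ into a locally bounded and equicontinuous family. The last assertion follows from the Arzelà–Ascoli Theorem. ∎

*Proof of Proposition 3.3. Step 1: the linear count.* Let $B$ be hyperbolic and constant or periodic in $s$. Let $B_N\to B$ uniformly, with the same period, and let $\tau_N\to\tau$.

The operator $D_B$ is invertible, or Fredholm of a given index, exactly when $I-K_\infty*((B-b)\,\cdot\,)$ is so on $L^2$. The same relation holds between the ordinary differential operator $P_N\tau_N\partial_s-A_N-P_NB_N$ and $I-K_N*((B_N-b)\,\cdot\,)$. By Proposition 3.1 these integral operators converge in norm. So the linear staircase equation is hyperbolic for large $N$.

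Apply the same reasoning to the coefficient that equals $B$ for $s<0$ and $b$ for $s>0$. Its index is $\mu(B)-1$. For an ordinary differential equation the index is the difference of the unstable dimensions at the two ends. For the constant $b$ the unstable modes are those with $k\le0$, and they have total dimension $2qg+1$. Hence the unstable dimension for $B_N$ is $\mu(B)+2qg$.

*Step 2: existence of $\gamma_N$.* For an equilibrium, apply the implicit function theorem to $\Phi_N$ on $s$-independent functions. The derivative at $N=\infty$ is injective and is a compact perturbation of the identity.

For an orbit of period $T$, apply it on $C^3(\mathbb R/T\mathbb Z;L^\infty)$, with $\tau$ replaced by $r\tau$ and $r$ as an additional real unknown. The derivative at $N=\infty$ has index one. Its kernel consists of the pairs $(w,\dot r)$ with $D_Bw+\dot r\tau\gamma_s=0$. Since the multiplier $1$ is simple, the kernel is spanned by $(\gamma_s,0)$, and the derivative is onto. With a phase condition we obtain $r_N\to1$ and $\gamma_N\to\gamma$ in $C^3$.

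Now apply Step 1 to $B\pm\eta\tau$, and use (2.3). The linearization along $\gamma_N$ has $\mu(\gamma)+2qg$ exponents with real part greater than $\eta$. It has exactly $\dim\gamma$ exponents with real part in $[-\eta,\eta]$, and for a periodic orbit this one exponent is the trivial one. This proves (1).

*Step 3: the phase.* Let $u$ solve (3.2), and let $\delta(s)$ be the $L^\infty$-distance from $u(s)$ to the set $\gamma_N$.

Suppose that $\gamma$ is periodic. Choose finitely many modes whose coefficients embed the closed curve $\gamma$ in a Euclidean space. For large $N$ they also embed $\gamma_N$. The nearest-point retraction onto the embedded curve defines a phase $\varphi(s)$ for $u(s)$, with bounds uniform in $N$.

By (3.4), the velocities of these finitely many coefficients are uniformly Lipschitz functions of $u(s)\in L^\infty$. So, as long as $\delta$ is small,

$$\dot\varphi=1+O(\delta),\qquad \|u(s)-\gamma_N(\varphi(s))\|_\infty\le C\delta(s). \tag{7.1}$$

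For an equilibrium put $\varphi(s)=s$.

*Step 4: contraction.* We claim that there are $\varepsilon,\ell>0$ such that, for all large $N\le\infty$,

$$\max_{[-\ell,\ell]}\delta\le2\varepsilon\quad\Longrightarrow\quad\delta(0)\le\tfrac12\max_{[-\ell,\ell]}\delta. \tag{7.2}$$

Otherwise there are $N_m\to\infty$, $\ell_m\to\infty$ and solutions $u^m$ for which $\delta_m=\max_{[-\ell_m,\ell_m]}\delta\to0$ and $\delta(0)>\delta_m/2$. Parametrize $\gamma_{N_m}$ so that $\varphi(0)=0$. After passing to a subsequence, these parametrizations converge to one of $\gamma$.

By (7.1), the functions $w^m=(u^m-\gamma_{N_m})/\delta_m$ satisfy $\|w^m(s)\|_\infty\le C(1+|s|)$ on $[-\ell_m,\ell_m]$. They solve linear equations whose coefficients are bounded and converge locally uniformly to $DG(t,\gamma)$.

Cut $w^m$ off near $\pm\ell_m$ and apply Proposition 3.1. A subsequence converges locally uniformly to a solution of the linearized equation along $\gamma$, with at most linear growth. By (L2) and hyperbolicity, the limit is $a\gamma_s$ for some $a\in\mathbb R$. Then

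$$u^m(0)=\gamma_{N_m}(a\delta_m)+o(\delta_m),$$

so $\delta(0)=o(\delta_m)$. This contradiction proves (7.2).

Suppose that $u$ stays $\varepsilon$-close to $\gamma$ on a half-line. Then $\delta\le2\varepsilon$ there for large $N$, and iterating (7.2) shows that $\delta$ decays exponentially. By (7.1), $\varphi(s)-s$ converges exponentially as well. If $u$ stays $\varepsilon$-close on all of $\mathbb R$, then (7.2) gives $\delta\equiv0$. This proves (2). ∎
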